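# Exchanges of noncommutative crepant resolutions via minimal complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara and Hirano describe the passage between adjacent magic windows of a generic quasi-symmetric representation by a tilting module and by iterated exchanges of modules of covariants. This paper gives a short proof of their theorem, in which both descriptions come from one Minkowski sum identity and one family of minimal complexes. For non-abelian groups their statement about exchanges needs two corrections, concerning the number of exchanges and the faces that index them. Determinantal examples show that neither correction can be avoided. No hypothesis is added.

## 1. Introduction

### 1.1. Backgrounds

A noncommutative crepant resolution (NCCR) of a normal Gorenstein domain $R$ is the endomorphism ring of a reflexive module, required to be Cohen–Macaulay and of finite global dimension [11]. Iyama and Wemyss [6] showed how to pass from one NCCR to another by mutation.

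Špenko and Van den Bergh [8] constructed NCCRs for invariant rings of quasi-symmetric representations. Halpern-Leistner and Sam [4] organized these by the chambers of a hyperplane arrangement and related them to GIT quotients. Hara and Hirano [5] then described the crossing of a wall in terms of modules. The purpose of this paper is to simplify the proof of their main theorem.

### 1.2. Exchanges and mutations of modules

Sections 1.2–1.4 set up the statement, following [5].

Let $A,L,N$ be finitely generated reflexive $R$-modules. A *right $(\operatorname{add}L)_N$-approximation* of $A$ is a map $K\to A$ with $K\in\operatorname{add}L$ that becomes surjective under $\operatorname{Hom}_R(N,-)$. Its kernel is an *exchange* of $A$. Write $\mathcal E^k_{(L,N)}(A)$ for the class of modules reached from $A$ by $k$ successive exchanges. If $A'\in\mathcal E^k_{(N,N)}(A)$, then $N\oplus A'$ is a $k$-fold *mutation* $\mu_N^k(N\oplus A)$.

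### 1.3. Quasi-symmetric representations

Let $G$ be a connected reductive group, with weight lattice $\mathsf M$, cocharacter lattice $\mathsf N$, roots $\Phi$ and Weyl group $W$. Let $X$ be a representation with weights $\beta_i$, listed with multiplicity. Assume that $X$ is *quasi-symmetric*: the weights on each line through $0$ sum to zero. Assume also that $\Sigma=\sum_i[0,\beta_i]$ spans $\mathsf M_{\mathbb R}$, and that $\mathsf M^W_{\mathbb R}$ contains a *generic* element, meaning one parallel to no facet of $\Sigma$.

Put
$$\eta_\lambda=\sum_i\max(0,\langle\beta_i,\lambda\rangle)-\sum_{\alpha\in\Phi}\max(0,\langle\alpha,\lambda\rangle),\qquad \nabla=\{v\in\mathsf M_{\mathbb R}: |\langle v,\lambda\rangle|\le\eta_\lambda/2\text{ for all }\lambda\in\mathsf N\}.$$
The lattice translates of the facet hyperplanes of $\nabla$ cut out a locally finite arrangement of *walls* in $\mathsf M^W_{\mathbb R}$. The set $\mathscr C_\delta$ of dominant weights in $\delta+\nabla$ is constant as $\delta$ ranges over a chamber.

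Let $S=\Bbbk[X]$, $R=S^G$ and $M(\chi)=(V(\chi)\otimes S)^G$. Set
$$\mathscr T_\delta=\bigoplus_{\chi\in\mathscr C_\delta}V(\chi)\otimes S,\qquad M_\delta=\mathscr T_\delta^G,\qquad \Lambda_\delta=\operatorname{End}_{[X/G]}(\mathscr T_\delta).$$
The *magic window* $\mathscr M(\delta+\nabla)$ is the thick subcategory of $\mathrm D^b(\operatorname{coh}[X/G])$ generated by $\mathscr T_\delta$.

The representation $X$ is *generic* if, outside a closed subset of codimension at least two, all points have closed orbit and trivial stabilizer. Then $\Lambda_\delta=\operatorname{End}_R(M_\delta)$ is an NCCR for $\delta$ off the walls.

### 1.4. Wall crossing

Let $(\delta,\delta')$ be an *adjacent pair*: neither point lies on a wall, and the segment between them meets exactly one wall, at a point $\delta_0$. Fix a generic $\ell\in\mathsf M_{\mathbb R}^W$ that crosses this wall in the same direction as $\delta'-\delta$. One may take $\ell=\delta'-\delta$ whenever that is generic. Put
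$$\mathfrak X=[X^{\rm ss}(\ell)/G],\qquad \Pi=\delta_0+\tfrac12\Sigma.$$
The restriction functor $\operatorname{res}$ identifies each magic window with $\mathrm D^b(\operatorname{coh}\mathfrak X)$ (Theorem 3.1).

A *face* will mean a proper nonempty face $F$ of $\Pi$, and $F^\circ$ denotes its relative interior. A *normal* of $F$ is a $\lambda\in\mathsf N$ whose minimum on $\Pi$ is attained exactly on $F$. Write $\beta_I=\sum_{i\in I}\beta_i$, and set
$$I_F=\{i:\langle\beta_i,\lambda\rangle>0\},\quad d_F^+=|I_F|,\quad \beta_F^+=\beta_{I_F},\quad F^*=2\delta_0-F,\quad F^\dagger=w_0F^*.$$
These do not depend on the normal (Lemma 3.4). Let $r_F$ be the number of positive roots not parallel to $F$.

Put $\mathscr C^F_\delta=\{\chi\in\mathscr C_\delta:\chi+\rho\in F^\circ\}$, and let $\mathscr F_{(\delta,\delta')}$ be the set of faces for which this is nonempty. For such a face, define
$$M^F_\delta=\bigoplus_{\chi\in\mathscr C^F_\delta}M(\chi),\qquad N^F_\delta=M_\delta/M^F_\delta,\qquad L^F_\delta=\bigoplus_{\chi\in\mathscr C^F_\delta}\ \bigoplus_{\emptyset\ne I\subsetneq I_F}M\bigl((\chi+\beta_I)^+\bigr).$$
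Here $\nu^+$ is the dominant weight of the form $w(\nu+\rho)-\rho$, and the summand is zero if there is none. Finally, let $M_{\delta\cap\delta'}=\bigoplus_{\chi\in\mathscr C_\delta\cap\mathscr C_{\delta'}}M(\chi)$.

### 1.5. Main results

**Theorem 1.1** (Proposition 3.6, Theorems 4.2 and 4.4). *Let $X$ be generic and let $(\delta,\delta')$ be an adjacent pair.*

1. *The $\Lambda_\delta$-module $T_{(\delta,\delta')}=\operatorname{Hom}_R(M_\delta,M_{\delta'})$ is tilting.*
2. *There is an isomorphism of equivalences $\mathscr M(\delta+\nabla)\to\mathrm D^b(\operatorname{mod}\Lambda_{\delta'})$,*
$$\mathbf R\mathrm{Hom}\bigl(T_{(\delta,\delta')},\mathbf R\mathrm{Hom}(\mathscr T_\delta,-)\bigr)\cong\mathbf R\mathrm{Hom}\bigl(\mathscr T_{\delta'},\operatorname{res}^{-1}\operatorname{res}(-)\bigr).$$
3. *With $F$ ranging over $\mathscr F_{(\delta,\delta')}$, one has $M_{\delta'}=M_{\delta\cap\delta'}\oplus\bigoplus_FM^{F^\dagger}_{\delta'}$ and*
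$$M_\delta\in M_{\delta\cap\delta'}\oplus\bigoplus_F\mathcal E^{\,d_F^+-r_F-1}_{(L^F_\delta,N^F_\delta)}\bigl(M^{F^\dagger}_{\delta'}\bigr).$$
*All the exponents are positive.*

Parts (1) and (2) are those of [5, Theorem 1.2], and so is (3) when $G$ is a torus. **For non-abelian $G$, part (3) of that theorem is false as printed.** The statement above differs from it in two places.

- The number of exchanges in [5] is $d_F^++\ell(w_0)-1$, where $\ell(w_0)$ is the number of positive roots.
- The faces in [5] are required to lie in the dominant cone. For those faces $r_F=\ell(w_0)$, by Lemma 3.5(3), so the first correction is a change of sign. But other faces occur as well.

Section 5 shows that both corrections are necessary.

The proof rests on the identity $\Pi=F+\sum_{i\in I_F}[0,\beta_i]$. It matches the weights leaving the window with those entering it, which replaces the chain of lemmas in [5, §3.3]. It also shows that all terms of a Weyman complex attached to $F$ come from points of $\Pi$. One weight estimate, together with minimality of the complex, then gives its length, the approximation property, and the vanishing behind (1).

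The Kempf–Ness stratification and Teleman's theorem [10], on which [5] relies for all three parts, are not invoked. We do use the window theorem of [4], which is needed to state (2). The proof of (3) does not use it.

The plan of cutting such a complex into exchanges is due to Hara and Hirano. The complexes and the weight estimate come from [8, §11.2] and are also used in [4]. The closest antecedent of Section 3.3 is [9, §5], where the orthogonality of these complexes to windows and their behaviour under duality are used to construct perverse schobers. In the determinantal case they are the staircase complexes of [2, 3].

### 1.6. Notation

The field $\Bbbk$ is algebraically closed of characteristic zero. The roots of the Borel subgroup $B$ are the negative ones, $\rho$ is half the sum of the positive roots, and $w_0\in W$ is the longest element. The irreducible representation of highest weight $\chi$ is $V(\chi)$.

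A *regular weight* is a point of $\rho+\mathsf M$ fixed by no reflection $s_\alpha$. It has the form $z=w(\chi+\rho)$ for a unique dominant $\chi$, and we put $V[z]=V(\chi)$. For the other $z\in\rho+\mathsf M$, put $V[z]=0$. Thus $V[wz]=V[z]$ and $V[z]^*=V[-z]$. Write $V_X[z]=V[z]\otimes S$ and $M[z]=V_X[z]^G$, so that $M(\nu^+)=M[\nu+\rho]$.

Maps of $S$-modules are $G$-equivariant, and grading shifts are suppressed.

## 2. Exchanges and mutations of modules

Exchanges are compatible with direct sums, and they remain exchanges when $N$ is replaced by a summand. We need three more formal properties.

**Lemma 2.1.**

1. *Let $A^\bullet$ be a complex of reflexive modules in degrees $-m,\dots,0$, where $m\ge2$, with $A^j\in\operatorname{add}L$ for $-m<j<0$. Suppose that $\operatorname{Hom}_R(N,A^\bullet)$ is acyclic and that $0\to A^{-m}\to A^{-m+1}\to A^{-m+2}$ is exact. Then $A^{-m}\in\mathcal E^{m-1}_{(L,N)}(A^0)$.*
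2. *If $A,A'\in\operatorname{add}L$, then $A\in\mathcal E^k_{(L,N)}(A')$ for every $k\ge1$.*
3. *The additive closure of $\mu_N^k(N\oplus A)$ does not depend on the approximations chosen.*

*Proof.* (1) Let $Z^j\subset A^j$ be the cocycles. For $-m+2\le j\le0$, the map $A^{j-1}\to Z^j$ is an approximation with kernel $Z^{j-1}$. Also $Z^0=A^0$ and $Z^{-m+1}\cong A^{-m}$.

(2) Use the projection $A\oplus A'\to A'$, and then $A\oplus A\to A$ repeatedly.

(3) This is Schanuel's argument; compare [6, Lemma 6.2]. If two approximations $K_i\to A$ with $K_i\in\operatorname{add}N$ have kernels $E_i$, their fibre product is isomorphic to both $E_1\oplus K_2$ and $E_2\oplus K_1$. An exchange of $A$ is also one of $A\oplus K$ for $K\in\operatorname{add}N$, so the argument can be iterated. ∎

## 3. Quasi-symmetric representations and GIT quotients

### 3.1. Magic windows

We recall the two results on which the statement of Theorem 1.1 is built.

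**Theorem 3.1** ([4, Theorem 3.2], [8, Theorem 1.6.1]). *For generic $\ell$ and $\delta$ off the walls, $\operatorname{res}\colon\mathscr M(\delta+\nabla)\to\mathrm D^b(\operatorname{coh}\mathfrak X)$ is an equivalence, and $\Lambda_\delta$ has finite global dimension. Hence $\mathscr V_\delta=\operatorname{res}\mathscr T_\delta$ is a tilting bundle, and*
$$\Psi_\delta=\mathbf R\mathrm{Hom}_{\mathfrak X}(\mathscr V_\delta,-)\colon\mathrm D^b(\operatorname{coh}\mathfrak X)\to\mathrm D^b(\operatorname{mod}\Lambda_\delta)$$
*is an equivalence.*

**Lemma 3.2** ([8, Lemma 4.1.3]). *If $X$ is generic, then $(-)^G$ is an equivalence from reflexive equivariant $S$-modules to reflexive $R$-modules.*

By the Hilbert–Mumford criterion [7], a point $u$ is semistable if and only if $\langle\ell,\lambda\rangle\ge0$ for every one-parameter subgroup $\lambda$ of $G$ such that $\lim_{t\to0}\lambda(t)u$ exists. If $u$ has closed orbit and trivial stabilizer, no nontrivial $\lambda$ has such a limit. Therefore
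$$\operatorname{codim}\bigl(X\setminus X^{\rm ss}(\ell)\bigr)\ge2\quad\text{if $X$ is generic.}\tag{3.1}$$

Call a face $F$ *incoming* if the normals of all facets containing it are positive on $\ell$, and *outgoing* if they are all negative on $\ell$. No face is both. The group $W$ preserves each property, and $F\mapsto F^*$ interchanges them.

**Lemma 3.3.** *For a dominant weight $\chi$, the following are equivalent:*

- *$\chi\in\mathscr C_\delta$;*
- *$\chi+\rho+\epsilon\ell\in\Pi$ for all small $\epsilon>0$;*
- *$\chi+\rho$ lies in the interior of $\Pi$, or in $F^\circ$ for an incoming face $F$.*

*The same holds for $\mathscr C_{\delta'}$, with $-\ell$ and outgoing faces.*

*Proof.* For dominant $v\in\mathsf M_{\mathbb R}$, we have $v\in\nabla$ if and only if $v+\rho\in\frac12\Sigma$ (compare [4, §2]). Indeed, both polytopes are $W$-stable, so both conditions can be tested on dominant $\lambda$. For such $\lambda$, the maximum of $\lambda$ on $\frac12\Sigma$ is $\eta_\lambda/2+\langle\rho,\lambda\rangle$.

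Since $\delta_0-\epsilon\ell$ lies in the chamber of $\delta$, the first two conditions are equivalent. The last two are equivalent because $\ell$ is parallel to no facet. ∎

### 3.2. Combinatorial structure of $\Pi$

**Lemma 3.4.** *For every face $F$, the set $I_F$ is independent of the normal $\lambda$, and*
$$\Pi=F+\sum_{i\in I_F}[0,\beta_i],\qquad F^*=F+\beta_F^+.$$

*Proof.* By quasi-symmetry, the weights on one line contribute a segment $[-b/2,b/2]$ to the Minkowski sum $\frac12\Sigma$, where $b$ is the sum of the weights on either half-line. In particular $\Sigma=-\Sigma$.

If $\lambda$ vanishes on the line, it is minimal on the whole segment. Otherwise choose the half-line on which $\lambda$ is positive. Then $\lambda$ is minimal only at $-b/2$, and the segment is $-b/2+\sum[0,\beta_i]$, summed over that half-line. Adding over all lines gives the first identity. Maximizing $\lambda$ on both sides gives the second.

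Finally, $I_F=\{i:\beta_i\ne0,\ F+\beta_i\subset\Pi\}$, a description free of $\lambda$. One inclusion was just proved. For the other, $F+\beta_i\subset\Pi$ and $\langle\beta_i,\lambda\rangle\le0$ force $F+\beta_i\subset F$, hence $\beta_i=0$. ∎

Every combination, with positive integer coefficients, of normals of all the facets containing $F$ is a normal of $F$. So $i\in I_F$ exactly when one of these facet normals is positive on $\beta_i$, which is the definition used in [5].

**Lemma 3.5.**

1. *If $\lambda$ attains its maximum on a $W$-stable set at $z$, then $\langle z,\alpha^\vee\rangle\langle\alpha,\lambda\rangle\ge0$ for every root $\alpha$.*
2. *If the faces $F$ and $wF$ both contain strictly dominant points, then $wF=F$.*
3. *Let $F$ be a face with normal $\lambda$ that contains a regular weight $x$. For a root $\alpha$,*
$$\alpha\text{ is parallel to }F\iff\langle\alpha,\lambda\rangle=0\iff s_\alpha F=F.$$

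*Proof.* (1) Compare $z$ with $s_\alpha z=z-\langle z,\alpha^\vee\rangle\alpha$.

(2) If $\lambda$ is a normal of $F$, then $-\lambda$ and $-w\lambda$ are both dominant by (1), hence equal.

(3) The forward implications are clear. If $s_\alpha F=F$, then $x-s_\alpha x$ is a nonzero multiple of $\alpha$ parallel to $F$. ∎

**Proposition 3.6.** *The map $F\mapsto F^\dagger$ is a bijection $\mathscr F_{(\delta,\delta')}\to\mathscr F_{(\delta',\delta)}$. For each $F\in\mathscr F_{(\delta,\delta')}$, the map $\chi\mapsto(\chi+\beta_F^+)^+$ is a bijection $\mathscr C^F_\delta\to\mathscr C^{F^\dagger}_{\delta'}$. Moreover,*
$$M_\delta=M_{\delta\cap\delta'}\oplus\bigoplus_FM^F_\delta,\qquad M_{\delta'}=M_{\delta\cap\delta'}\oplus\bigoplus_FM^{F^\dagger}_{\delta'}.$$

*Proof.* By Lemma 3.4, translating each $F^\circ$ by $\beta_F^+$ defines a bijection of $\partial\Pi$ that sends $F^\circ$ to $(F^*)^\circ$. It commutes with $W$ and moves points by lattice vectors, so it permutes the regular weights. It therefore matches the orbits of regular weights meeting $F^\circ$ with those meeting $(F^\dagger)^\circ$.

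A face $F\in\mathscr F_{(\delta,\delta')}$ is incoming and contains a strictly dominant point $x$. Then $F^\dagger$ is outgoing and contains the strictly dominant point $w_0(2\delta_0-x)$. By Lemmas 3.5(2) and 3.3, the dominant members of the two sets of orbits form $\rho+\mathscr C^F_\delta$ and $\rho+\mathscr C^{F^\dagger}_{\delta'}$. Since $F^{\dagger\dagger}=F$, this gives both bijections. The decompositions follow from Lemma 3.3. ∎

### 3.3. Complexes associated to faces

Let $\lambda$ be a dominant cocharacter. Let $P\supset B$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\lambda\rangle\le0$. The weight spaces of $X$ with $\langle\beta_i,\lambda\rangle\le0$ span a $P$-submodule $U$. For a $P$-module $A$, write $H^q(A)=H^q(G/P,G\times^PA)$.

A bounded complex of graded equivariant free $S$-modules of finite rank is *minimal* if its differentials vanish at the origin. Pushing forward the Koszul resolution of $G\times^PU\subset G/P\times X$ gives the following.

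**Theorem 3.7** ([12, Theorem 5.1.2 and §5.4]). *For each finite-dimensional $P$-module $A$, there is a minimal complex $K(A)$ with*
$$K(A)^j=\bigoplus_pH^{j+p}\bigl(A\otimes\textstyle\bigwedge^p(X/U)^*\bigr)\otimes S.$$
*Its $j$-th cohomology is supported on $GU$ and is isomorphic, as a $G$-module, to $H^j(A\otimes\operatorname{Sym}U^*)$.*

Call $y\in\rho+\mathsf M$ *$P$-dominant* if it is positive on the positive coroots of the Levi factor of $P$. For such $y$, let $A_y$ be the irreducible $P$-module of highest weight $y-\rho$. Bott's theorem [1] says that $H^*(A_y)=V[y]$, placed in a single degree, and that this degree is $0$ if $y$ is dominant.

The composition factors of $A_y\otimes A$ have the form $A_{y+\gamma}$, with $\gamma$ a weight of $A$. So every irreducible constituent of $H^q(A_y\otimes A)$ is
$$V[y+\gamma]=H^q(A_{y+\gamma})\quad\text{for a weight $\gamma$ of $A$ such that $y+\gamma$ is $P$-dominant.}\tag{3.2}$$

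The next lemma will be applied once at each end of the complex.

**Lemma 3.8.** *Let $\Delta$ be a $W$-stable polytope, and let $E\subset\Delta$ be the locus where $\lambda$ is maximal. Let $y\in E$ be a $P$-dominant regular weight such that $y-\beta\in\Delta$ for every weight $\beta$ of $\bigwedge^\bullet(X/U)$. Put $K=K(A_y)$.*

1. *If $z\in\Delta$ is a regular weight and $H^j\operatorname{Hom}(V_X[z],K)\ne0$, then $j=0$ and $z\in WE$.*
2. *The part of $K$ with $p=0$ is $V_X[y]$, in degree $0$. The terms of positive degree vanish, and each summand $V_X[z]\neq0$ of $K^0$ has $z\in WE$.*

*Proof.* By Lemma 3.5(1), every $P$-dominant point of $E$ is dominant. Applied to $y$, this identifies the part with $p=0$.

In (1), $V[z]$ occurs in $H^j(A_y\otimes\operatorname{Sym}U^*)$. So $z$ is conjugate to some $y+\gamma$ as in (3.2), with $\langle\gamma,\lambda\rangle\ge0$. Since $y+\gamma\in\Delta$ and $y\in E$, we get $y+\gamma\in E$. Hence $y+\gamma$ is dominant and $j=0$.

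For (2), let $V_X[z]\ne0$ be a summand of the last nonzero term $K^j$. Then $z\in\Delta$, by (3.2) and the hypothesis. The inclusion of this summand is a cocycle in $\operatorname{Hom}(V_X[z],K)$, and it is not a coboundary because $K$ is minimal. Now apply (1). ∎

**Proposition 3.9.** *Let $F$ be a face that is not outgoing, let $x\in F^\circ$ be a regular weight, and put $m=d_F^+-r_F$. There is a minimal complex $K$ in degrees $-m,\dots,0$ with the following properties.*

1. *Both $K|_{X^{\rm ss}(\ell)}$ and $\operatorname{Hom}(\mathscr T_\delta,K)$ are acyclic.*
2. *The terms consist of one copy of $V_X[x]$ in degree $-m$, one copy of $V_X[x+\beta_F^+]$ in degree $0$, and further summands $V_X[x+\beta_I]$ with $\emptyset\ne I\subsetneq I_F$.*
3. *A summand $V_X[z]\ne0$ of $K^{-m}$ has $z\in WF$, and one of $K^0$ has $z\in WF^*$.*

*Proof.* Some facet containing $F$ has a normal that is positive on $\ell$. Adding a large multiple of it to a normal of $F$ gives a normal $\lambda$ of $F$ with $\langle\ell,\lambda\rangle>0$.

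The weight $y=x+\beta_F^+\in F^*$ is regular, as in the proof of Proposition 3.6. The assertion is $W$-invariant, so we may assume that $y$ is strictly dominant. By Lemma 3.5, $\lambda$ is then dominant and $\dim G/P=r_F$. Put $K=K(A_y)$. By Lemma 3.4, Lemma 3.8 applies to $(\Delta,E)=(\Pi,F^*)$ and $y$.

The cocharacter $-\lambda$ destabilizes every point of $U$, so $K$ is acyclic on $X^{\rm ss}(\ell)$. If $\chi\in\mathscr C_\delta$, every conjugate $z$ of $\chi+\rho$ satisfies $z+\epsilon\ell\in\Pi$ for small $\epsilon>0$. Thus $z\in\Pi\setminus F^*$, and Lemma 3.8(1) completes the proof of (1).

Lemma 3.8(2) gives the claims about degrees $\ge0$. By (3.2), the parts with $0<p<d_F^+$ contribute only the further summands listed in (2).

For the other end, let $w$ be the longest element in the Weyl group of the Levi factor. It fixes $\lambda$, so it preserves $F$ and fixes $\beta_F^+$. Hence $y'=-wx=\beta_F^+-wy$ is a $P$-dominant regular weight in $-F$. By Lemma 3.4, Lemma 3.8 applies to $(-\Pi,-F)$ and $y'$.

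The canonical bundle of $G/P$ comes from the character $\omega=-\rho-w\rho$. Comparing highest weights gives $A_{y'}\cong A_y^*\otimes\det(X/U)\otimes\omega$. Serre duality therefore identifies the terms
$$(K^j)^*\cong K(A_{y'})^{-m-j},$$
with $p$ replaced by $d_F^+-p$. So $K^j=0$ for $j<-m$, the part with $p=d_F^+$ is $V_X[y']^*=V_X[x]$ in degree $-m$, and (3) holds for $K^{-m}$. ∎

## 4. Main results

### 4.1. Wall crossing and tilting equivalence

**Lemma 4.1.** *For every regular weight $z\in\Pi$ and every $q>0$, we have $\operatorname{Ext}^q_{\mathfrak X}(\mathscr V_\delta,V_X[z]|_{\mathfrak X})=0$.*

*Proof.* Write $\mathsf E^q(-)=\operatorname{Ext}^q_{\mathfrak X}(\mathscr V_\delta,(-)|_{\mathfrak X})$. Scalar multiplication on $X$ grades each $\mathsf E^q(V_X[z])$, where $V[z]$ is placed in degree $0$. By Theorem 3.1, these groups vanish for large $q$ and are finitely generated over the nonnegatively graded ring $\Lambda_\delta$. So their gradings are bounded below.

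Suppose the lemma fails. There are finitely many $z$, so we can take the largest $q>0$ for which it fails. Among all $z$, choose a nonzero homogeneous $e\in\mathsf E^q(V_X[z])$ of least degree.

Since $\mathscr V_\delta$ is tilting, $V_X[z]$ is not a summand of $\mathscr T_\delta$. By Lemma 3.3, $z\in(F^*)^\circ$ for a face $F$ that is not outgoing. Take the complex $K$ of Proposition 3.9 for $x=z-\beta_F^+$. It is acyclic on $\mathfrak X$, and by Lemma 3.4 its terms are sums of modules $V_X[z']$ with $z'\in\Pi$. By maximality of $q$ and dimension shifting, $\mathsf E^q(K^{-1})\to\mathsf E^q(K^0)$ is surjective.

Project to the summand $V_X[z]$ of $K^0$. Then $e$ is a sum of images of classes under maps $V_X[z']\to V_X[z]$ that vanish at the origin. Such maps raise degrees, contradicting the choice of $e$. ∎

**Theorem 4.2.** *Parts (1) and (2) of Theorem 1.1 hold.*

*Proof.* The deduction from Lemma 4.1 is formal, as in [5]. By (3.1) and Lemma 3.2,
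$$T_{(\delta,\delta')}=\operatorname{Hom}(\mathscr T_\delta,\mathscr T_{\delta'})=\operatorname{Hom}_{\mathfrak X}(\mathscr V_\delta,\mathscr V_{\delta'}).$$
Since $\rho+\mathscr C_{\delta'}\subset\Pi$, Lemma 4.1 identifies this module with $\Psi_\delta(\mathscr V_{\delta'})$. It is the image of a tilting object under an equivalence, so it is tilting, with endomorphism ring $\Lambda_{\delta'}$.

Composition of morphisms, computed on injective resolutions, gives a natural $\Lambda_{\delta'}$-linear map
$$\Psi_{\delta'}(-)\to\mathbf R\mathrm{Hom}_{\Lambda_\delta}\bigl(T_{(\delta,\delta')},\Psi_\delta(-)\bigr).$$
It is an isomorphism because $\Psi_\delta$ is fully faithful. Finally, $\Psi_\delta\circ\operatorname{res}\cong\mathbf R\mathrm{Hom}(\mathscr T_\delta,-)$ on $\mathscr M(\delta+\nabla)$, and likewise for $\delta'$. This proves (2). ∎

**Remark 4.3.** The more general form in [5, Theorem 4.3] also follows. There $T_{(\delta,\delta')}$ is defined on $\mathfrak X$, so genericity of $X$ is not needed. Several walls may separate $\delta$ from $\delta'$, provided all are crossed in the direction of $\ell$.

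A general segment between the two chambers crosses these walls one at a time. So it suffices to see that the relation $\operatorname{Ext}^{>0}(\mathscr V_1,\mathscr V_2)=0$ between our tilting bundles is transitive. If $\operatorname{Ext}^{>0}(\mathscr V_2,\mathscr V_3)=0$, a finite projective resolution of $\operatorname{Hom}(\mathscr V_2,\mathscr V_3)$ gives a finite left resolution of $\mathscr V_3$ by $\operatorname{add}\mathscr V_2$. Dimension shifting then gives transitivity.

### 4.2. Exchanges of modules from magic windows

**Theorem 4.4.** *Let $X$ be generic, $F\in\mathscr F_{(\delta,\delta')}$ and $\chi\in\mathscr C^F_\delta$. Then $m=d_F^+-r_F$ is at least $2$, and*
$$M(\chi)\in\mathcal E^{m-1}_{(L^F_\delta,M_\delta)}\Bigl(M\bigl((\chi+\beta_F^+)^+\bigr)\Bigr).$$

Since $N^F_\delta$ is a summand of $M_\delta$, summing over $\chi$ and using Proposition 3.6 gives Theorem 1.1(3).

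*Proof.* Take the complex $K$ of Proposition 3.9 for $x=\chi+\rho$. By (3.1), it is acyclic outside codimension two. If $m\le1$, the map of free modules $K^{-1}\to K^0\ne0$ would be an isomorphism everywhere, contradicting minimality. So $m\ge2$.

Taking sections over $X^{\rm ss}(\ell)$ shows that $0\to K^{-m}\to K^{-m+1}\to K^{-m+2}$ is exact. By Lemma 3.2, $\operatorname{Hom}_R(M_\delta,K^G)=\operatorname{Hom}(\mathscr T_\delta,K)$, which is acyclic. The inner terms of $K^G$ lie in $\operatorname{add}L^F_\delta$. So Lemma 2.1(1) gives
$$(K^{-m})^G\in\mathcal E^{m-1}_{(L^F_\delta,M_\delta)}\bigl((K^0)^G\bigr).$$
If $K^{-m}=V_X[x]$ and $K^0=V_X[x+\beta_F^+]$, this is the assertion.

Otherwise, we show that $M[x]$ and $M[x+\beta_F^+]$ both lie in $\operatorname{add}L^F_\delta$, so that Lemma 2.1(2) applies. By Proposition 3.9(2) and (3), some $x+\beta_I$ with $\emptyset\ne I\subsetneq I_F$ lies in a face $F'\in\{wF,wF^*\}$, for some $w\in W$. This point is in the relative interior of $F+\beta_I\subset\Pi$, so $F+\beta_I\subset F'$. The two polytopes are congruent, hence equal. Then
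$$(F')^*=F^*-\beta_I=F+\beta_{I_F\setminus I}.$$
Thus each of the regular weights $z=wx$ and $z=w(x+\beta_F^+)$ lies in the relative interior of a face of the form $F+\beta_J$, with $\emptyset\ne J\subsetneq I_F$.

The weight $z-\beta_J\in F^\circ$ is regular. Indeed, a reflection fixing it preserves $F$. By Lemma 3.5(3), it also preserves the parallel face $F+\beta_J$. It therefore fixes $\beta_J$, and so fixes $z$, which is impossible.

Choose $v\in W$ with $v(z-\beta_J)=\chi_1+\rho$ strictly dominant. By Lemma 3.5(2), $vF=F$. Hence $\chi_1\in\mathscr C^F_\delta$, and $v$ permutes the weights indexed by $I_F$. So $M[z]=M[\chi_1+\rho+v\beta_J]$ is a summand of $L^F_\delta$, as required. ∎

### 4.3. Mutations in the case of a facet

**Corollary 4.5.** *Suppose that $X$ is generic and $\mathscr F_{(\delta,\delta')}$ consists of one facet $F$. Put $N=M_{\delta\cap\delta'}$. Then $N^F_\delta=N$ and $L^F_\delta\in\operatorname{add}N$. Up to additive closure,*
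$$M_\delta\cong\mu_N^{\,d_F^+-r_F-1}(M_{\delta'}),\qquad M_{\delta'}\cong\mu_N^{\,d_{F^*}^+-r_F-1}(M_\delta).$$

*Proof.* Let $x\in F^\circ$ and $\emptyset\ne I\subsetneq I_F$. A face containing $x+\beta_I$ would contain $F+\beta_I$, so it would be $F$ or $F^*$. But a normal of $F$ takes neither of its extreme values at $x+\beta_I$. Hence this point is interior to $\Pi$, and $L^F_\delta\in\operatorname{add}N$ by Lemma 3.3. The same holds for $F^\dagger$ and the pair $(\delta',\delta)$. Apply Theorem 1.1(3) to both pairs. ∎

For a torus, the hypothesis on faces holds whenever $\mathscr C_\delta\ne\mathscr C_{\delta'}$. Indeed, a facet of $\Pi$ containing a lattice point is parallel to a wall through $\delta_0$, and there is only one such wall. This recovers the periodicity in [5, Theorem 1.3].

## 5. Applications to determinantal varieties

Let $G=\mathrm{GL}_r$ and $X=(\Bbbk^r)^{\oplus4}\oplus(\Bbbk^{r*})^{\oplus4}$, with $r=2$ or $3$. Then $\frac12\Sigma=[-2,2]^r$, and $\ell=(1,\dots,1)$ is generic. Pairs of matrices of full rank have closed orbit and trivial stabilizer, and their complement has codimension $5-r$. So $X$ is generic.

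**Example 5.1** (the number of exchanges). Take $r=2$. Then $\nabla=[-\frac32,\frac32]^2$, and $\delta=(1,1)$, $\delta'=(2,2)$ form an adjacent pair. We have $\Pi=[-\frac12,\frac72]^2$ and
$$\mathscr C_\delta=\{(a,b):2\ge a\ge b\ge0\},\qquad\mathscr C_{\delta'}=\{(a,b):3\ge a\ge b\ge1\}.$$
The only member of $\mathscr F_{(\delta,\delta')}$ is the bottom edge $F$, which lies in the dominant cone. Here $d_F^+=d_{F^*}^+=4$ and $r_F=\ell(w_0)=1$. For $\chi=(0,0)$, the terms of the complex of Proposition 3.9 are $S$ tensored with
$$V(0,0),\qquad V(1,1)^{\oplus6},\qquad V(2,1)^{\oplus4},\qquad V(3,1).$$
Up to duality, this agrees with [2, Theorem A.7].

By Corollary 4.5, $\mu_N^2$ interchanges $M_\delta$ and $M_{\delta'}$, so $\mu_N^4(M_{\delta'})\cong M_{\delta'}$ up to additive closure. The exponent $d_F^++\ell(w_0)-1=4$ of [5] would give $\mu_N^4(M_{\delta'})\cong M_\delta$. Lemma 2.1(3) would then imply $\operatorname{add}M_\delta=\operatorname{add}M_{\delta'}$. By Lemma 3.2, $V(3,3)\otimes S$ would lie in $\operatorname{add}\mathscr T_\delta$. Restriction to the origin shows that it does not.

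The discrepancy arises in [5, §3.4], where the span of the weight spaces with $\langle\beta_i,\lambda\rangle\le0$ is treated as a $B$-module for antidominant $\lambda$. It is a module for the opposite Borel subgroup.

**Example 5.2** (the faces). Take $r=3$ and $\delta'=-\delta=(\frac12,\frac12,\frac12)$, so that $\nabla=[-1,1]^3$ and $\Pi=[-2,2]^3$. The points $\chi+\rho$ with $\chi\in\mathscr C_\delta\setminus\mathscr C_{\delta'}$ are
$$(1,0,-2),\qquad(1,-1,-2),\qquad(0,-1,-2).$$
They lie in the relative interior of the facet $x_3=-2$, which is not contained in the dominant cone. Admitting only faces inside that cone would make $\mathscr F_{(\delta,\delta')}$ empty, although $M_\delta\not\cong M_{\delta\cap\delta'}$. For this facet $r_F=2$, whereas $\ell(w_0)=3$.
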